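\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}{\mathop{\mathrm{mean}}}

\begin{document}

\title[Non-vanishing of class group $L$-functions]{Non-vanishing of class group $L$-functions on average over the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that at least $7/8$ of the $L$-functions attached to class group characters of imaginary quadratic fields, ordered by discriminant, are non-zero at the central point. The mollified second moment is estimated by summing over all binary quadratic forms at once, with a mollifier designed so that the off-diagonal terms do not affect the main term.
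\end{abstract}

\maketitle

\section{Introduction}

Let $-D<0$ be a fundamental discriminant, let $\eta_D$ be its Kronecker symbol, and let $h(D)$ be the class number of $\mathbb{Q}(\sqrt{-D})$. Each character $\chi$ of the class group has an $L$-function
\begin{equation}\label{euler}
L(s,\chi):=\sum_{\mathfrak a}\frac{\chi(\mathfrak a)}{N\mathfrak a^{s}}=\prod_p\Big(1-\frac{r_\chi(p)}{p^s}+\frac{\eta_D(p)}{p^{2s}}\Big)^{-1},
\qquad r_\chi(p):=\sum_{N\mathfrak p=p}\chi(\mathfrak p).
\end{equation}
The completed function $\Lambda(s,\chi):=(\sqrt D/2\pi)^s\Gamma(s)L(s,\chi)$ satisfies $\Lambda(s,\chi)=\Lambda(1-s,\chi)$. It is entire, apart from simple poles at $0$ and $1$ when $\chi$ is trivial (see \cite[Ch.~22]{IK}). We are interested in
$$
Z(D):=\#\{\chi:\ L(1/2,\chi)=0\}.
$$

Duke, Friedlander and Iwaniec \cite{DFI} evaluated the first two moments of $L(1/2,\chi)$ for a single large $D$, and Templier \cite{Te} gave another treatment of the second moment. Dittmer, Proulx and Seybert \cite{DPS} showed that $Z(D)<h(D)$ for every $D$. Using a mollifier, Blomer \cite{Bl} proved that
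$$
h(D)-Z(D)\ge c\,h(D)\prod_{p|D}\Big(1-\frac1p\Big)
$$
for large $D$, with some absolute constant $c>0$. The family has symplectic symmetry, and the philosophy of Katz and Sarnak \cite{KS} predicts much more. Here and below $\sum^\flat$ denotes a sum over those $D$ for which $-D$ is a fundamental discriminant.

\begin{conjecture}\label{conj}
As $X\to\infty$, we have $\sum^\flat_{D\le X}Z(D)=o\big(\sum^\flat_{D\le X}h(D)\big)$.
\end{conjecture}

Assuming the Generalized Riemann Hypothesis (GRH), Fouvry and Iwaniec \cite{FI} computed the one-level density of low-lying zeros, on average over $D$, for test functions with Fourier transform supported in $(-4/3,4/3)$. With the Fej\'er kernel this gives a non-vanishing proportion of $55/64=0.859\ldots$. As far as we know, it has remained open to show unconditionally that a majority of these $L$-functions are non-zero at $1/2$. We obtain a proportion larger than the conditional one just mentioned.

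\begin{theorem}\label{thm1}
As $X\to\infty$,
$$
\sumf_{D\le X}\#\{\chi:\ L(1/2,\chi)\ne0\}\ \ge\ \Big(\frac78-o(1)\Big)\sumf_{D\le X}h(D).
$$
\end{theorem}

The same proportion holds if every field is given equal weight, and if $D$ is restricted to a fixed arithmetic progression.

\begin{theorem}\label{thm2}
Let $\omega_0$ be a fixed non-negative periodic function on the integers. As $X\to\infty$,
$$
\sumf_{D\le X}\omega_0(D)\frac{Z(D)}{h(D)}\ \le\ \frac18\sumf_{D\le X}\omega_0(D)+o(X).
$$
\end{theorem}

One consequence concerns simultaneous non-vanishing. Choose, in any manner, seven class group characters $\psi_1,\dots,\psi_7$ for each $D$. Then $\prod_i L(1/2,\chi\psi_i)\neq0$ for a proportion at least $1/8-o(1)$ of the pairs $(D,\chi)$.

These theorems fall short of Conjecture \ref{conj}, and they give no information about an individual discriminant. The constant $7/8$ is the one found by Soundararajan \cite{So} for quadratic Dirichlet $L$-functions, another symplectic family. In both cases a mollifier of length $X^\theta$ gives the proportion $1-(1+2\theta)^{-3}$, and the task is to allow every $\theta<1/2$.

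Here is the idea of the proof. A second moment over $\chi$ counts pairs of ideals in the same class, that is, pairs of values $m=Q(\bv_1)$ and $n=Q(\bv_2)$ of a form $Q$ of discriminant $-D$. If $y=\det(\bv_1,\bv_2)$ and $x$ is the value of the associated bilinear form, then
\begin{equation}\label{key}
4mn-x^2=Dy^2.
\end{equation}
We trade the large variable $D$ for the complementary factor $y^2$, which is smaller, and for fixed $y$ we sum over all forms $Q$ by Poisson summation. Exchanges of this kind underlie the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}, and were used for the present family in \cite{FI}. Poisson summation in the space of binary quadratic forms goes back at least to Shintani \cite{Sh}. A large sieve for this family, effective for much longer sums than ours, is due to Ditchen \cite{Di}.

Normally the terms with $y\neq0$ would contribute to the main term. We avoid this by letting the mollifier depend on $s$, symmetrically under $s\mapsto1-s$, and placing it inside the approximate functional equation. The resulting coefficients are built from Ramanujan sums, much as in Selberg's diagonalization of his sieve and his pseudo-characters \cite{Se}. Their frequencies are symmetric matrices of rank one. A short determinant argument then shows that only the zero frequency survives, and its contribution is small.

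In section \ref{sec:decomp} we define the mollifier and split its second moment into diagonal and off-diagonal parts. Section \ref{sec:mellin} records what we need about the weight functions. The diagonal and off-diagonal parts are treated in sections \ref{sec:diag} and \ref{sec:off}, and the theorems are deduced in section \ref{sec:final}.

\section{Decomposing the mollified moments}\label{sec:decomp}

\subsection{The mollifier}
The following data are fixed until section \ref{sec:final}, and implied constants may depend on them unless we say otherwise:
\begin{itemize}
\item a number $0<\theta<1/2$, and $\epsilon:=(1/2-\theta)/10$;
\item a real smooth function $P$ compactly supported in $(0,\theta)$;
\item a non-negative smooth function $\Phi$ compactly supported in $(0,\infty)$;
\item a number $z\ge2$, and a multiple $W$ of $8$ whose prime factors are exactly the primes $p\le z$;
\item a non-negative function $\omega$ on the integers with period $W$.
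\end{itemize}
We put $\LL:=\log X$ and $e(t):=e^{2\pi it}$. A quantity is \emph{negligible} if it is $O_\ell(X^{-\ell})$ for every $\ell$. The letters $q$ and $q'$ always denote squarefree integers coprime to $W$. Define
$$
\mathcal M(s,\chi):=\prod_{p\le z}\Big(1-\frac{r_\chi(p)}{\sqrt p}+\frac{\eta_D(p)}p\Big)\sum_q\frac{\mu(q)}{\sqrt q}P\Big(\frac{\log q}{\LL}\Big)\prod_{p|q}\big(r_\chi(p)-p^{-s}-p^{s-1}\big).
$$
Note that $\mathcal M(s,\chi)=\mathcal M(1-s,\chi)$.

\subsection{A formula in terms of quadratic forms}
Let $\mathcal Q$ be the set of all positive definite integral forms $Q=(A,B,C)$, including the imprimitive ones, and write $D=4AC-B^2$. The group $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ acts on $\mathcal Q$, and on the set $\mathbb P$ of primitive vectors of $\mathbb Z^2$ taken up to sign. Put
$$
\gamma_p(n):=\one_{p|n}-\frac1p,\qquad \beta_p(Q):=\sum_{\ba\in\mathbb P^1(\mathbb F_p)}\gamma_p(Q(\ba)),
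$$
and extend both multiplicatively to squarefree subscripts. A form that is non-zero modulo $p$ has $1+\eta_D(p)$ zeros in $\mathbb P^1(\mathbb F_p)$. Hence
\begin{equation}\label{beta}
\beta_p(Q)=\eta_D(p)-1/p\quad\text{if }Q\not\equiv0\ (\mathrm{mod}\ p),\qquad \beta_p(Q)=p-1/p\quad\text{otherwise}.
\end{equation}
Next set
$$
H(u):=(1-4u^2)(2\pi)^{-u}\frac{\Gamma(1/2+u)}{\Gamma(1/2)},\qquad K(u):=\zeta(1+2u)H(u),
$$
$$
g(m,D;u):=\prod_{p\le z}\Big(1+\frac{\eta_D(p)}p-\frac{1+\eta_D(p)}{p^{1+u}}-(p^u-p^{-1-u})\one_{p|m}\Big),
$$
and, for $t>0$,
$$
V_c(t;m,D):=\frac1{2\pi i}\int_{(1)}K(u)\,g(m,D;u)\prod_{p|c}(1-p^{-1-2u})\,t^{-u}\frac{du}u .
$$
Both $g$ and $V_c$ depend on $m$ and $D$ only modulo $W$. We also have
\begin{equation}\label{g0}
g(m,D;0)=\pi_z\one_{(m,W)=1},\qquad \pi_z:=\prod_{p\le z}\Big(1-\frac1p\Big).
\end{equation}
Finally, for $Q\in\mathcal Q$, $\bv\in\mathbb P$ and $m=Q(\bv)$, define
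\begin{equation}\label{fdef}
f(Q,\bv):=\frac1{\sqrt m}\sum_{q}\mu(q)P\Big(\frac{\log q}\LL\Big)\sum_{cd=q}\frac{\gamma_c(m)\beta_d(Q)}d\,V_c\Big(\frac{dm}{c\sqrt D};m,D\Big),
\end{equation}
and
$$
F(Q):=\sum_{\bv\in\mathbb P}f(Q,\bv).
$$
This series converges absolutely by Proposition \ref{Vbound} below. The function $F$ is real and $\Gamma$-invariant.

\begin{proposition}\label{afe}
Let $-D<-4$ be fundamental, and identify ideal classes with classes of forms of discriminant $-D$. For every $\chi$,
$$
L(1/2,\chi)\mathcal M(1/2,\chi)=2\sum_{[Q]}\chi(Q)F(Q).
$$
\end{proposition}

\begin{proof}
The function $(1-4u^2)\Lambda(1/2+u,\chi)\mathcal M(1/2+u,\chi)$ is entire and even, and it decays rapidly in vertical strips. Dividing by $u$ and moving the contour gives
\begin{equation}\label{afe1}
L(1/2,\chi)\mathcal M(1/2,\chi)=\frac2{2\pi i}\int_{(1)}L(1/2+u,\chi)\mathcal M(1/2+u,\chi)H(u)D^{u/2}\frac{du}u .
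\end{equation}
Write $L(s,\chi)=\zeta(2s)L^*(s)$. Then $L^*(s)$ is the sum of $\chi(\mathfrak a)N\mathfrak a^{-s}$ over primitive ideals, meaning those divisible by no rational prime. By \eqref{euler}, its Euler factor $L_p^*$ satisfies
$$
L_p^*\cdot\big(p^s-r_\chi(p)+\eta_D(p)p^{-s}\big)=p^s-p^{-s},
$$
or equivalently
$$
r_\chi(p)L_p^*=(p^s-p^{-s})(L_p^*-1)+(1+\eta_D(p))p^{-s}L_p^* .
$$
So multiplying $L^*(s)$ by $r_\chi(p)$ has the same effect as multiplying each term of norm $m$ by
$$
(p^s-p^{-s})\one_{p|m}+(1+\eta_D(p))p^{-s}.
$$
Because $L^*$ is an Euler product, this may be done for several distinct primes at once.

Take $s=1/2+u$. The product over $p\le z$ in $\mathcal M$ becomes $g(m,D;u)$. The factor $r_\chi(p)-p^{-s}-p^{s-1}$ becomes
$$
(p^s-p^{-s})\gamma_p(m)+p^{-s}\big(\eta_D(p)-1/p\big),
$$
and the last bracket is $\beta_p(Q)$ by \eqref{beta}. The primitive ideals in the class of $Q$ correspond bijectively to the vectors $\bv\in\mathbb P$, the norm being $Q(\bv)$. Substituting in \eqref{afe1} and integrating term by term gives the proposition.
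\end{proof}

\subsection{Diagonal and off-diagonal terms}
For $D\equiv0,3\pmod 4$ let $Q_D$ be the principal form, which is $(1,0,D/4)$ or $(1,1,(D+1)/4)$. Summing over all such $D$, fundamental or not, we define
$$
\mathcal S_0:=\sum_D\omega(D)\Phi\Big(\frac DX\Big),\qquad \mathcal S_1:=\sum_D\omega(D)\Phi\Big(\frac DX\Big)F(Q_D),
$$
$$
\mathcal S_2:=\sum_{Q\in\mathcal Q/\Gamma}\omega(D)\Phi\Big(\frac DX\Big)\frac{F(Q)^2}{|\Gamma_Q|},
$$
where $\Gamma_Q$ is the stabilizer of $Q$.

Let $\kappa$ be real. For fundamental $-D<-4$, Proposition \ref{afe} and Parseval's identity give
$$
\kappa^2\frac{Z(D)}{h(D)}\le\frac1{h(D)}\sum_\chi\Big|\frac12L(1/2,\chi)\mathcal M(1/2,\chi)-\kappa\Big|^2=\sum_{[Q]}\frac{\big(F(Q)-\kappa\one_{[Q]=[Q_D]}\big)^2}{|\Gamma_Q|}.
$$
The right side is defined and non-negative for every discriminant, and $\Gamma_{Q_D}$ is trivial when $D>4$. Hence, for large $X$,
\begin{equation}\label{basic}
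\kappa^2\sumf_D\omega(D)\Phi\Big(\frac DX\Big)\frac{Z(D)}{h(D)}\le\mathcal S_2-2\kappa\mathcal S_1+\kappa^2\mathcal S_0 .
\end{equation}

We now expand $F(Q)^2$ and use $\Gamma$ to move the first vector to $\be:=(1,0)$. The stabilizer of $\be$ consists of the translations. These act freely on $\mathcal Q$ and on $\mathbb P\setminus\{\be\}$, and therefore
\begin{equation}\label{split}
\mathcal S_2=\mathcal D+\mathcal O,
\end{equation}
where
\begin{align}
\mathcal D&:=\sum_{m\ge1}\ \sum_{B\bmod 2m}\ \sum_C\omega(D)\Phi\Big(\frac DX\Big)f\big((m,B,C),\be\big)^2,\label{Ddef}\\
\mathcal O&:=\sum_{y\ge1}\ \sum_{\substack{1\le k\le y\\(k,y)=1}}\ \sum_{Q\in\mathcal Q}\omega(D)\Phi\Big(\frac DX\Big)f(Q,\be)f\big(Q,(k,y)\big).\label{Odef}
\end{align}

\section{Mellin transforms of the weights}\label{sec:mellin}

\begin{proposition}\label{Vbound}
For each integer $j\ge0$ and each $\sigma>0$,
$$
t^j\frac{\partial^j}{\partial t^j}V_c(t;m,D)\ll_{j,\sigma}\frac c{\phi(c)}\,t^{-\sigma}.
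$$
\end{proposition}

\begin{proof}
Differentiate under the integral and move the contour to $\Re u=\sigma$. On this line $K$ decays exponentially and $g$ is bounded. The product over $p|c$ is at most $\prod_{p|c}(1+1/p)\le c/\phi(c)$ in absolute value.
\end{proof}

Let $\widetilde P(w):=\int P(x)e^{wx}\,dx$. This decays rapidly on vertical lines, and
$$
P(x)=\frac1{2\pi i}\int_{(2)}\widetilde P(w)e^{-wx}\,dw .
$$
From now on the variables $u,u_1,u_2$ run over the line with real part $1$, and $w,w_1,w_2$ over the line with real part $2$. Our main terms will involve the function
\begin{align}
\mathcal R&:=\frac{(w_1+u_2)(w_2+u_1)}{(w_1-u_1)(w_2-u_2)(u_1+u_2)(w_1+w_2)}\notag\\
&\phantom{:}=\frac1{(w_1-u_1)(w_2-u_2)}+\frac1{(u_1+u_2)(w_1+w_2)},\label{partial}
\end{align}
which is bounded on these lines. They are expressed by the absolutely convergent integrals
$$
J_1:=\frac1{(2\pi i)^2}\iint\frac{e^{u/2}\widetilde P(w)}{2u^2(w-u)}\,dw\,du,\qquad
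J_2:=\frac1{(2\pi i)^4}\iiiint\mathcal R\prod_{i=1}^2\frac{e^{u_i/2}\widetilde P(w_i)}{2u_i^2}\,dw_i\,du_i .
$$

\begin{proposition}\label{Jeval}
We have
$$
J_1=\frac12\int_0^\infty P(x)\Big(x+\frac12\Big)dx,\qquad J_2=J_1^2+\frac1{96}\int_0^\infty P(x)^2\,dx .
$$
\end{proposition}

\begin{proof}
We use $1/s=\int_0^\infty e^{-sx}dx$ for $\Re s>0$, together with $\frac1{2\pi i}\int e^{ux}u^{-2}du=\max(x,0)$. Taking $s=w-u$ gives the formula for $J_1$. The first fraction in \eqref{partial} contributes $J_1^2$ to $J_2$. Taking $s=u_1+u_2$ and $s=w_1+w_2$, we see that the second contributes
$$
\frac14\int_0^{1/2}\Big(\frac12-t\Big)^2dt\int_0^\infty P(x)^2\,dx=\frac1{96}\int_0^\infty P(x)^2\,dx.\qedhere
$$
\end{proof}

\section{The diagonal contribution and the first moment}\label{sec:diag}

Let $\overline\omega$ be the mean value of $\omega(4C-B^2)$ over integers $B$ and $C$, and put $X^*:=\frac X2\int\Phi$.

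\begin{lemma}[Diagonal terms]\label{diag}
As $X\to\infty$,
$$
\mathcal S_0=(\overline\omega+o(1))X^*,\qquad \mathcal S_1=(a_1J_1+o(1))X^*\LL^2,\qquad \mathcal D=(a_2J_2+o(1))X^*\LL^4 .
$$
Here $a_j=\overline\omega\,\pi_z^{2j}\,(1+O(1/z))$, with an absolute implied constant.
\end{lemma}

\begin{proof}
The formula for $\mathcal S_0$ is clear. We treat the other two together, in three steps.

\textbf{Step 1: Summing over $C$.}
Insert \eqref{fdef} twice into \eqref{Ddef}, with factorizations $q=cd$ and $q'=c'd'$. By Proposition \ref{Vbound}, the terms with
$$
m>X^{1/2+\epsilon}\min(c/d,\,c'/d')
$$
are negligible. For the remaining terms,
$$
m\,dd'\le X^{1/2+\epsilon}\sqrt{qq'}\le X^{1-\epsilon}.
$$
Once $C$ is fixed modulo $Wdd'$, the summand is a smooth function of $D=4mC-B^2$ varying on the scale $X$. By Poisson summation we may therefore, with negligible error, replace the sum over $C$ by $\frac1{4m}\int dD$ and the periodic factors by their mean over $C$. The large values of $m$ may then be restored, again with negligible error.

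The periodic factors are invariant under $(B,C)\mapsto(B+2m,C+B+m)$. So their mean over $C$ has period $2m$ in $B$, and summing over $B\bmod 2m$ gives $2m$ times the mean over all $B$ and $C$.

To write down the result, put $\alpha=u/\LL$ and $\lambda=w/\LL$, and similarly with subscripts. For $Q=(m,B,C)$ we have
$$
f(Q,\be)=\frac1{(2\pi i)^2}\iint\widetilde P(w)K(\alpha)D^{\alpha/2}m^{-1/2-\alpha}\,\Pi(Q;\alpha,\lambda)\,dw\,\frac{du}u,
$$
where
\begin{equation}\label{Pi}
\Pi(Q;\alpha,\lambda):=g(m,D;\alpha)\prod_{p>z}\Big(1-p^{\alpha-\lambda}(1-p^{-1-2\alpha})\gamma_p(m)-\frac{\beta_p(Q)}{p^{1+\alpha+\lambda}}\Big).
\end{equation}
Thus, up to a negligible error,
\begin{equation}\label{Dint}
\mathcal D=\frac12\int\Phi\Big(\frac DX\Big)\frac1{(2\pi i)^4}\iiiint\mathcal E_2\prod_{i=1}^2\widetilde P(w_i)K(\alpha_i)D^{\alpha_i/2}\,dw_i\,\frac{du_i}{u_i}\,dD,
\end{equation}
with
$$
\mathcal E_2:=\sum_{m\ge1}\frac1{m^{1+\alpha_1+\alpha_2}}\mean_{B,C}\ \omega(D)\,\Pi(Q;\alpha_1,\lambda_1)\,\Pi(Q;\alpha_2,\lambda_2).
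$$
Here the products are expanded and the mean is taken term by term. The resulting series converges absolutely: by \eqref{beta}, its Euler factors, taken with absolute values, are $1+O(p^{-1-1/\LL})$.

For $\mathcal S_1$, note that $Q_D(\bv)\ge D/4$ for every $\bv\in\mathbb P$ other than $\be$. Since $c\le X^\theta$, such vectors contribute negligibly to $F(Q_D)$. The forms $Q_D$ are exactly the forms with $m=1$ in \eqref{Ddef}. So the same argument gives, up to a negligible error,
\begin{equation}\label{S1int}
\mathcal S_1=\frac12\int\Phi\Big(\frac DX\Big)\frac1{(2\pi i)^2}\iint\mathcal E_1\,\widetilde P(w)K(\alpha)D^{\alpha/2}\,dw\,\frac{du}u\,dD,
\end{equation}
where $\mathcal E_1:=\mean_{B,C}\,\omega(D)\,\Pi((1,B,C);\alpha,\lambda)$.

\textbf{Step 2: The Euler products.}
We work in the closed region $0\le\Re\alpha_i\le\Re\lambda_i\le1$. By the Chinese remainder theorem, the mean over $B$ and $C$ factors into a part modulo $W$ and parts modulo the primes $p>z$. Replacing $C$ by a unit multiple shows that the first part depends only on the largest divisor of $m$ composed of primes up to $z$. For the same reason, the part modulo $p$ depends only on whether $p|m$. Thus $\mathcal E_2$ is a factor from the small primes times an Euler product over $p>z$.

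The factor from the small primes is bounded and continuous. By \eqref{g0} its value at the origin is $\overline\omega\pi_z^2$. The corresponding factor of $\mathcal E_1$ has value $\overline\omega\pi_z$ there.

Now let $p>z$ and put $b_i=p^{\alpha_i-\lambda_i}$, so that $|b_i|\le1$. If $p\nmid m$, then $\gamma_p(m)=-1/p$, while $\beta_p(Q)$ is bounded and has mean $-1/p$. So the product of the two local factors in \eqref{Pi} has mean $1+(b_1+b_2)/p+O(p^{-2})$.

If $p|m$, then the local factors are $1-b_i+O(1/p)$, unless $p$ divides both $B$ and $C$. That case has density $p^{-2}$, and the factors remain bounded in it. Hence the Euler factor of $\mathcal E_2$ is
$$
1+\frac{b_1+b_2}p+\frac{(1-b_1)(1-b_2)}{p^{1+\alpha_1+\alpha_2}}+O\Big(\frac1{p^2}\Big).
$$
Likewise the Euler factor of $\mathcal E_1$ is $1+p^{-1+\alpha-\lambda}+O(p^{-2})$. The implied constants here are absolute. It follows that
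$$
\mathcal E_1=\zeta(1+\lambda-\alpha)A_1
$$
and
$$
\mathcal E_2=\frac{\zeta(1+\lambda_1-\alpha_1)\zeta(1+\lambda_2-\alpha_2)\zeta(1+\alpha_1+\alpha_2)\zeta(1+\lambda_1+\lambda_2)}{\zeta(1+\lambda_1+\alpha_2)\zeta(1+\lambda_2+\alpha_1)}A_2 .
$$
The functions $A_j$ are bounded and continuous on the closed region. Their values at the origin, which we call $a_j$, are $\overline\omega\pi_z^{2j}(1+O(1/z))$.

\textbf{Step 3: Passing to the limit.}
We follow the method used for Selberg sieve sums in \cite[Appendix D]{GT}. Fix $u_i$, $w_i$ and the ratio $D/X$, and let $X\to\infty$. Then
$$
\frac{K(\alpha_i)}\LL\to\frac1{2u_i},\qquad D^{\alpha_i/2}\to e^{u_i/2},\qquad \frac{\mathcal E_1}\LL\to\frac{a_1}{w-u},\qquad \frac{\mathcal E_2}{\LL^2}\to a_2\mathcal R .
$$
For $\Re s\ge0$ we have the classical bounds $\zeta(1+s)\ll(1+|s|)^2/|s|$ and $1/\zeta(1+s)\ll|s|$ (see \cite[Thm.~6.7]{MV}). These give
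$$
\mathcal E_2\ll\LL^2|\mathcal R|\prod_{i=1}^2\big((1+|\alpha_i|)(1+|\lambda_i|)\big)^{O(1)}.
$$
Now $\mathcal R$ is bounded, and $H$ and $\widetilde P$ decay rapidly. So $\LL^{-4}$ times the integrand in \eqref{Dint} is $\ll|u_1u_2w_1w_2|^{-2}$, uniformly in $X$. Similarly $\LL^{-2}$ times the integrand in \eqref{S1int} is $\ll|uw|^{-2}$. The lemma follows by dominated convergence.
\end{proof}

\section{Bounding the off-diagonal terms}\label{sec:off}

Our aim in this section is the following estimate, which is much smaller than the size $X\LL^4$ of $\mathcal D$.

\begin{lemma}[Off-diagonal terms]\label{off}
We have $\mathcal O\ll X\LL(\log\LL)^2$.
\end{lemma}

\subsection{Coordinates and frequencies}
Fix $\bv=(k,y)$ as in \eqref{Odef}. On the space of real forms $Q=(A,B,C)$ we use the coordinates
$$
m=Q(\be)=A,\qquad n=Q(\bv)=Ak^2+Bky+Cy^2,\qquad x=2Ak+By .
$$
These satisfy \eqref{key}, and $dA\,dB\,dC=y^{-3}\,dm\,dn\,dx$.

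We identify the linear functional $\xi(Q)=rA+sB+tC$ with the symmetric matrix $\big(\begin{smallmatrix}r&s\\s&t\end{smallmatrix}\big)$. Evaluation at a vector $\ba$ is then the matrix $\ba\ba^T$. In the new coordinates we write
$$
\xi(Q)=\xi_1m+\xi_2n+\xi_3x .
$$

For squarefree $q$, the function $q\gamma_q$ is the Ramanujan sum modulo $q$. So if $q=cd$, then
\begin{equation}\label{raman}
\gamma_c(Q(\be))\beta_d(Q)=\frac1q\sum_{\ba}\ \sum_{\substack{a\bmod q\\(a,q)=1}}e\Big(\frac{aQ(\ba)}q\Big).
\end{equation}
Here $\ba\in\mathbb Z^2$ runs over representatives of $\mathbb P^1(\mathbb Z/d\mathbb Z)$, chosen with $\ba\equiv\be\pmod c$. The same formula holds with $\bv$ in place of $\be$.

Given $q=cd$ and $q'=c'd'$, we call $\xi$ \emph{admissible} if
\begin{equation}\label{adm}
\xi=\frac aq\,\ba\ba^T+\frac{a'}{q'}\,\ba'\ba'^T+\frac1W\,\Xi ,
\end{equation}
where $(a,q)=(a',q')=1$, the integer vectors satisfy $\ba\equiv\be\pmod c$ and $\ba'\equiv\bv\pmod{c'}$, and $\Xi$ is an integral symmetric matrix.

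\begin{proposition}\label{spacing}
Let $X$ be large and $q,q'\le X^\theta$. Suppose that $M,N\ge1$ satisfy
\begin{equation}\label{ranges}
M\le X^{1/2+\epsilon}\frac cd,\qquad N\le X^{1/2+\epsilon}\frac{c'}{d'},\qquad Xy^2\ll MN .
\end{equation}
Let $\xi$ be admissible.
\begin{enumerate}
\item[(i)] If $|\xi_3|\le X^{\epsilon}\sqrt{MN}/(Xy^2)$, then $\xi_3=0$.
\item[(ii)] If $\xi_3=0$, $|\xi_1|\le X^\epsilon/M$ and $|\xi_2|\le X^\epsilon/N$, then $\xi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The integral form $R=(0,y,-k)$ has coordinates $m=n=0$ and $x=y^2$. Since $R$ vanishes at $\be$ and $\bv$, we have $c\,|\,R(\ba)$ and $c'\,|\,R(\ba')$. Therefore $Wdd'\xi_3y^2=Wdd'\xi(R)$ is an integer. By \eqref{ranges} its absolute value is at most
$$
WX^{2\epsilon-1/2}\sqrt{qq'}\le WX^{2\epsilon+\theta-1/2}<1 .
$$

(ii) The determinant is an integral quadratic form on symmetric matrices, and it vanishes on the first two terms of \eqref{adm}. Hence $W^2qq'\det\xi$ is an integer. On the other hand $\xi=\xi_1\be\be^T+\xi_2\bv\bv^T$, so that
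$$
\det\xi=\xi_1\xi_2y^2\ll X^{2\epsilon-1}.
$$
Since $qq'\le X^{2\theta}$, this forces $\xi_1\xi_2=0$.

What follows uses only that $\be$ and $\bv$ are primitive vectors with determinant $\pm y$. By symmetry we may thus assume that $\xi_1=0$, so that $\xi=\xi_2\bv\bv^T$. The entries of $\bv\bv^T$ are coprime, so the denominator of $\xi_2$ divides $W[q,q']$.

Write $c=c_1c_2$ with $c_1=(c,y)$, and let $p$ be a prime dividing $c_2$. Multiplying \eqref{adm} by $p$ and reducing modulo $p$ gives
$$
(p\xi_2)\,\bv\bv^T-b\,\be\be^T\equiv b'\,\ba'\ba'^T\pmod p .
$$
Here $b\not\equiv0$, while $b'\equiv0$ unless $p|q'$. The right side has rank at most one, and $\be$ and $\bv$ are independent modulo $p$. It follows that $p\xi_2\equiv0$, and then that $b'\not\equiv0$.

We conclude that $c_2$ divides $q'$ and is coprime to the denominator of $\xi_2$. That denominator is therefore at most
$$
\frac{W[q,q']}{c_2}\le\frac{Wqq'}{c_2^2}.
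$$
Since $y\ge c_1$, the bounds \eqref{ranges} give
$$
|\xi_2|\le\frac{X^\epsilon}N\ll\frac{X^\epsilon M}{Xy^2}\le X^{2\epsilon-1/2}\frac c{dc_1^2}.
$$
The product of the last two bounds is $\ll q'X^{2\epsilon-1/2}=o(1)$. Hence $\xi_2=0$.
\end{proof}

\subsection{Proof of the bound}

\begin{proof}[Proof of Lemma \ref{off}]
\textbf{Step 1: Localizing.}
Let $\Psi$ be smooth and supported in $[1/2,2]$, with $\sum_M\Psi(m/M)=1$ for $m\ge1$, where $M$ runs over $1,2,4,\dots$. Insert \eqref{fdef} twice into \eqref{Odef}, apply this partition to both $m$ and $n$, and split the forms into classes $Q_0$ modulo $W$. This writes $\mathcal O$ as a sum over $c,d,c',d',y,k,M,N,Q_0$ of the quantities
\begin{equation}\label{piece}
\frac1{dd'}\sum_{Q\in\mathbb Z^3}\psi(Q)G(Q),
\end{equation}
with bounded coefficients and with $q,q'\le X^\theta$. Here
$$
\psi(Q):=\one_{Q\equiv Q_0\ (\mathrm{mod}\ W)}\,\gamma_c(m)\beta_d(Q)\,\gamma_{c'}(n)\beta_{d'}(Q)
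$$
and
$$
G(Q):=\frac1{\sqrt{mn}}\,\Phi\Big(\frac DX\Big)\Psi\Big(\frac mM\Big)\Psi\Big(\frac nN\Big)V_c\Big(\frac{dm}{c\sqrt D}\Big)V_{c'}\Big(\frac{d'n}{c'\sqrt D}\Big).
$$
We have suppressed the last two arguments of $V_c$ and $V_{c'}$, which are determined by $Q_0$ and $\bv$.

By \eqref{key}, the function $G$ vanishes identically unless $Xy^2\ll MN$. For given $M$ and $N$ the number of terms is polynomial in $MNX$. So Proposition \ref{Vbound} shows that the pieces violating one of the first two conditions in \eqref{ranges} are negligible in total. We may therefore assume \eqref{ranges}, and then only $X^{O(1)}$ pieces remain.

We can write $G=G_0(m/M,n/N,D/X)$, where $G_0$ is supported in a fixed compact subset of $(0,\infty)^3$. By Proposition \ref{Vbound}, each derivative of $G_0$ is $O(\Delta)$, where
$$
\Delta:=\frac{(\log\LL)^2}{\sqrt{MN}}\,\upsilon\Big(\frac{dM}{c\sqrt X}\Big)\upsilon\Big(\frac{d'N}{c'\sqrt X}\Big),\qquad \upsilon(t):=\min(t^{-1/4},t^{-1}).
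$$

\textbf{Step 2: Poisson summation.}
By \eqref{raman}, the Fourier coefficients of the periodic function $\psi$ are supported on admissible functionals. Hence
\begin{equation}\label{poisson}
\sum_Q\psi(Q)G(Q)=\sum_{\xi\ \mathrm{admissible}}\widehat\psi(\xi)\,\frac1{y^3}\iiint G\cdot e(\xi_1m+\xi_2n+\xi_3x)\,dm\,dn\,dx .
\end{equation}
The frequencies lie in $(Wqq')^{-1}\mathbb Z^3$, and $\widehat\psi(\xi)\ll X$. The derivatives of $G$ of order $j$ are $\ll_j X^{O(j+1)}$. So, with negligible error, we may restrict to $X^{O(1)}$ values of $\xi$. We claim that every term with $\xi\ne0$ is negligible.

On the support of $G$ we have $x\ll\sqrt{MN}$. Using \eqref{key} and $Xy^2\ll MN$, we find that
$$
\frac{\partial^jG}{\partial x^j}\ll_j\Delta\Big(\frac{\sqrt{MN}}{Xy^2}\Big)^j .
$$
Integration by parts in $x$, together with Proposition \ref{spacing}(i), now disposes of all terms with $\xi_3\neq0$.

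For the terms with $\xi_3=0$, we integrate over $x$ by substituting $D/X=tmn/(MN)$. This gives
\begin{equation}\label{fibre}
\int G\,dx=\frac{Xy^2\sqrt{mn}}{MN}\int_{tXy^2<4MN}G_0\Big(\frac mM,\frac nN,\frac{tmn}{MN}\Big)\Big(4-\frac{tXy^2}{MN}\Big)^{-1/2}dt .
\end{equation}
Only $t\asymp1$ contributes. The last factor does not depend on $m$ or $n$, and its integral over this range is $O(1)$. Consequently
\begin{equation}\label{fibrebound}
m^in^j\frac{\partial^{i+j}}{\partial m^i\,\partial n^j}\int G\,dx\ll_{i,j}\frac{\Delta Xy^2}{\sqrt{MN}} .
\end{equation}
Integration by parts in $m$ or $n$, together with Proposition \ref{spacing}(ii), proves the claim.

By \eqref{fibrebound}, the term $\xi=0$ in \eqref{poisson} is
\begin{equation}\label{zero}
\ll|\widehat\psi(0)|\,\frac{\Delta X\sqrt{MN}}y .
\end{equation}

\textbf{Step 3: The zero frequency.}
The number $\widehat\psi(0)$ is the mean of $\psi$, and it is a product of local means. Let $\ba$ and $\ba'$ be points of $\mathbb P^1(\mathbb F_p)$, and average over forms $Q$ modulo $p$. Then $\gamma_p(Q(\ba))$ has mean zero. If $\ba\neq\ba'$, the values $Q(\ba)$ and $Q(\ba')$ are independent. Thus
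$$
\mean_Q\ \gamma_p(Q(\ba))\,\gamma_p(Q(\ba'))=\frac{p-1}{p^2}\,\one_{\ba=\ba'} .
$$
Recalling the definition of $\beta_p$, we see that $\widehat\psi(0)=0$ unless $q=q'$ and $(c,c')$ divides $y$. In that case the local mean is at most $1/p$ if $p|cc'$, and at most $1$ if $p|(d,d')$. So $|\widehat\psi(0)|\le1/[c,c']$.

Now sum \eqref{zero} over $k\le y$, and over the multiples $y\ll\sqrt{MN/X}$ of $(c,c')$. The result is
$$
\ll\frac{X(\log\LL)^2}{cc'}\sqrt{\frac{MN}X}\ \upsilon\Big(\frac{dM}{c\sqrt X}\Big)\upsilon\Big(\frac{d'N}{c'\sqrt X}\Big).
$$
Summing over the powers of two $M$ and $N$ gives
$$
\ll\frac{X(\log\LL)^2}{cc'}\sqrt{\frac{cc'}{dd'}}=\frac{X(\log\LL)^2}q .
$$
Finally we restore the factor $1/(dd')$ from \eqref{piece}, and obtain
$$
\mathcal O\ll X(\log\LL)^2\sum_{q\le X^\theta}\frac1q\Big(\sum_{d|q}\frac1d\Big)^2\ll X\LL(\log\LL)^2.\qedhere
$$
\end{proof}

\begin{remark}
The restriction $\theta<1/2$ is natural for this argument. There are about $X^{3\theta}$ frequencies $a\,\ba\ba^T/q$ with $q\le X^\theta$, and about $X^{3/2}$ classes of forms with $D\le X$. To go further one would need cancellation among the non-zero frequencies in \eqref{poisson}.
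\end{remark}

\section{The proportion of non-vanishing}\label{sec:final}

\subsection{Optimizing the mollifier}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\omega_0$ have period $W_0$. Take $z\ge\max(2,W_0)$ and $W=16W_0\prod_{p\le z}p^2$. We put $\omega(D)=\omega_0(D)$ if both of the following hold, and $\omega(D)=0$ otherwise:
\begin{itemize}
\item $D\equiv3\pmod4$, or $D\equiv4,8\pmod{16}$;
\item $p^2\nmid D$ for every odd prime $p\le z$.
\end{itemize}
Then $\omega(D)=\omega_0(D)$ whenever $-D$ is fundamental. Any other $D$ in the support of $\omega$ is divisible by $p^2$ for some $p>z$. Hence
\begin{equation}\label{S0}
\mathcal S_0=\sumf_D\omega_0(D)\Phi\Big(\frac DX\Big)+O\Big(\frac Xz\Big),
\end{equation}
with an implied constant depending only on $\omega_0$ and $\Phi$.

We shall show that
\begin{equation}\label{smooth}
\limsup_{X\to\infty}\frac1X\sumf_D\omega_0(D)\Phi\Big(\frac DX\Big)\Big(\frac{Z(D)}{h(D)}-\frac18\Big)\le0 .
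\end{equation}
This is trivial if $\overline\omega=0$ or $\Phi=0$, so assume otherwise. Let $z$ be large, and choose $P$ with $J_1\ne0$. By \eqref{split} and Lemmas \ref{diag} and \ref{off},
$$
\mathcal S_2=(a_2J_2+o(1))X^*\LL^4 .
$$
Taking $\kappa=\mathcal S_2/\mathcal S_1$ in \eqref{basic} gives
$$
\sumf_D\omega_0(D)\Phi\Big(\frac DX\Big)\frac{Z(D)}{h(D)}\le\mathcal S_0-\frac{\mathcal S_1^2}{\mathcal S_2}=\Big(1-\frac{J_1^2}{J_2}+O\Big(\frac1z\Big)+o(1)\Big)\mathcal S_0 .
$$
We insert \eqref{S0}, and let $X\to\infty$ and then $z\to\infty$. This proves \eqref{smooth} with $1-J_1^2/J_2$ in place of $1/8$.

Now let $P$ tend in $L^2$ to the function equal to $x+1/2$ on $(0,\theta)$ and to zero elsewhere. By Proposition \ref{Jeval}, we have $J_1\to I/2$ and $J_2\to I^2/4+I/96$, where
$$
I:=\int_0^\theta\Big(x+\frac12\Big)^2dx=\frac{(1+2\theta)^3-1}{24}.
$$
Therefore
$$
1-\frac{J_1^2}{J_2}\to\frac1{1+24I}=\frac1{(1+2\theta)^3}.
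$$
Letting $\theta\to1/2$ gives \eqref{smooth}.

Since $0\le Z(D)/h(D)\le1$, the inequality \eqref{smooth} extends by approximation to every non-negative Riemann integrable function $\Phi$ supported in $[0,1]$. The choice $\Phi=\one_{[0,1]}$ gives the theorem.
\end{proof}

\subsection{Weighting by the class number}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $D>4$ we have $h(D)=\sqrt D\,L(1,\eta_D)/\pi$. We use the standard fact that $L(1,\eta_D)$ is well approximated in mean by periodic functions of $D$, and include the short proof.

For fixed $Y$, put $\omega_Y(D):=\big|\sum_{n\le Y}\eta_D(n)/n\big|$ when $D\equiv0,3\pmod4$, and $\omega_Y(D):=0$ otherwise. This function is non-negative and periodic. By the P\'olya--Vinogradov inequality, for fundamental $-D$ with $D\le X$,
$$
L(1,\eta_D)=\sum_{n\le X^{2/3}}\frac{\eta_D(n)}n+O(X^{-1/6}\LL).
$$
The same inequality shows that the sum of $\eta_D(nn')$ over all $D\le X$ with $D\equiv0,3\pmod 4$ is $O(\sqrt{nn'}\,\LL)$, provided that $n,n'\le X$ and $nn'$ is not a square. Expanding the square of the sum over $Y<n\le X^{2/3}$, we deduce that
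$$
\sumf_{D\le X}\big|L(1,\eta_D)-\omega_Y(D)\big|^2\ll X\sum_{j>Y}\frac{\tau(j^2)}{j^2}+X^{2/3}\LL^2,
$$
where $\tau$ is the divisor function and the implied constant is absolute.

Apply \eqref{smooth} with $\omega_0=\omega_Y$ and $\Phi(t)=\sqrt t\,\one_{[0,1]}(t)$. By the last estimate and the Cauchy--Schwarz inequality, we may replace $\omega_Y(D)$ by $L(1,\eta_D)$, at a cost that tends to zero as $Y\to\infty$. This yields
$$
\limsup_{X\to\infty}X^{-3/2}\sumf_{D\le X}\Big(Z(D)-\frac{h(D)}8\Big)\le0 .
$$
Since $\sum^\flat_{D\le X}h(D)\asymp X^{3/2}$, the theorem follows.
\end{proof}

\end{document}
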